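\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{formula}{Formula}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FZ}{\mathsf{FZ}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Counting tautological relations below the middle degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Faber--Zagier relations are an explicit list of polynomials in the kappa classes that vanish on $\M_g$. Faber and Zagier's guess for the number of tautological relations, up to the middle degree, equals the length of this list. The list can, however, be redundant. We prove that it is linearly independent in all degrees $d\le(\frac12-o(1))g$, and that the same holds for Pixton's relations on $\M_{g,n}$, uniformly in $n$ (Theorem \ref{main}). In this range the predicted Betti numbers of the tautological ring are therefore upper bounds, and they are attained exactly when the relations are complete. The constant $\frac12$ is optimal, although the proportion of redundant relations tends to zero until the degree approaches $\frac23g$ (Theorem \ref{beyond}).
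\end{abstract}

\section*{Introduction}

The tautological ring $R^*(\M_g)$, generated by the classes $\kappa_i$ in the rational Chow ring, vanishes above degree $g-2$ and is a line in that degree (\cite{Lo}, \cite{Fa}). This top degree is well understood. Integration against $\lambda_g\lambda_{g-1}$ identifies it with $\Q$, and Bertram, Cavalieri and Todorov \cite{BCT} showed that Hurwitz numbers suffice to evaluate the Hurwitz loci that span it. In lower degrees even the dimensions are unknown.

Faber \cite{Fa} noticed that, as long as $2d\le g-2$, the number of relations in degree $d$ seems to depend only on
$$N:=3d-g-1 .$$
Liu and Xu \cite{LX} extended his table by computing the $\lambda_g\lambda_{g-1}$ pairing for $g\le36$. For $N=0,1,2,\dots$ it reads
$$1,\ 1,\ 2,\ 3,\ 5,\ 6,\ 10,\ 13,\ 18,\ 24,\ 33,\ 41,\ 56,\ 71,\ 91 .$$
Faber and Zagier guessed that these numbers count the partitions of $N$ with no part among $5,8,11,\dots$. See \cite{Be}, which also records the corresponding guess for $\M_{g,1}$. We prove that there are at least this many relations in asymptotically the whole predicted range, with any number of marked points.

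\begin{theorem}\label{main}
For every integer $K\ge1$ there is a constant $d_K$ with the following property. If $g\ge2$, $n\ge0$ and
$$d\le\frac{K+1}{2K+3}\,g-d_K,$$
then the Faber--Zagier--Pixton relations of degree $d$ on $\M_{g,n}$, listed in Formula \ref{fz}, are linearly independent. Hence
\begin{equation}\label{betti}
\dim R^d(\M_{g,n})\le p_n(d)-a_n(3d-g-1),
\end{equation}
with equality if and only if they span all relations of degree $d$. Here
\begin{description}
\item[$p_n(d)$] counts the monomials of degree $d$ in $\kappa_1,\kappa_2,\dots$ and $\psi_1,\dots,\psi_n$;
\item[$a_n(N)$] is the coefficient of $x^N$ in
$$\frac1{1-x^2}\left(\frac{1+x}{1-x^3}\right)^{n}\prod_{\substack{m>0\\ m\not\equiv2\ (3)}}\frac1{1-x^m}.$$
\end{description}
\end{theorem}

Letting $K$ grow, we get the conclusion for $d\le(\frac12-\epsilon)g$ and all $n$, once $g$ is large in terms of $\epsilon$. For $n=0,1$ the right side of (\ref{betti}) is the guessed Betti number.

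\medskip

The relations themselves are known. Those with the smallest values of $N$ were proved by Ionel \cite{Io}, and the full list on $\M_g$ by Pandharipande and Pixton \cite{PP}. The pointed version was proposed in \cite{Pi1}, and proved in cohomology in \cite{PPZ} and in the Chow ring in \cite{Ja1}. The list on $\M_g$ is conjectured to be complete \cite{PP}. This is now the leading conjectural description of $R^*(\M_g)$, since Pixton \cite{Pi2} has disproved Faber's Gorenstein conjecture in genus $25$.

A presentation does not give the Betti numbers, however, because relations may be dependent. In degree $12$ on $\M_{24}$ there are $41$ relations in the list and they span a space of dimension $40$. The resulting gap is the well-known ``missing relation'' (see \cite{Pi2}). We know of no published proof of independence in a range $d\le cg$ with $c>\frac13$. Our second theorem describes what happens past the middle degree.

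\begin{theorem}\label{beyond}
Let $n=0$.
\begin{enumerate}
\item[(a)] If $2d\ge g+3$, the Faber--Zagier relations of degree $d$ are linearly dependent.
\item[(b)] For fixed $\epsilon>0$ and $g\to\infty$, they span a space of dimension $(1-o(1))\,a_0(N)$, uniformly for $d\le(\frac23-\epsilon)g$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remark:} Theorem \ref{main} falls short of the full guess in two ways. It does not prove that the relations are complete, and it misses $o(g)$ degrees just below the middle.

\medskip

We treat independence as an interpolation problem. A cubic change of variable supplies explicit polynomials $y_k$, of degree $k$, that vanish to order $k-1$ at the point in question. The problem then reduces to showing that infinitely many contour integrals attached to a polynomial cannot all vanish, and a monodromy argument settles this. The use of monodromy for such a purpose comes from work on constant terms \cite{DK} and on the polynomial moment problem \cite{PM}. The proof of Theorem \ref{beyond}(a) uses the idea, from \cite{PPZ} and \cite{Ja2}, that the relations are polar parts along a discriminant.

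\section{The Generating Series}

Here we write down the relations and build the polynomials $y_k$. Linear independence is unaffected by extending scalars, so we work over $\C$. We write $[z^j]G$ for a coefficient of a series $G$.

\subsection{The Faber--Zagier--Pixton Relations}

Call an integer $m\ge0$ \emph{admissible} if $m\not\equiv2 \pmod 3$. Set
$$A_j=\frac{(6j)!}{(3j)!\,(2j)!},\qquad A=\sum_{j\ge0}A_jz^j,\qquad B=\sum_{j\ge0}\frac{6j+1}{6j-1}A_jz^j,$$
and $C_{3i}=z^iA$, $C_{3i+1}=z^iB$. Take a variable $p_m$ of degree $m$ for each admissible $m>0$, and put
$$\Psi=A+\sum_{m>0}p_mC_m,\qquad \log\Psi=\sum_{r\ge0}\gamma_rz^r .$$
The value of $\Psi$ at $z=0$ is $1-p_1$.

Let $\sigma$ be a partition with admissible parts, and $\bm=(m_1,\dots,m_n)$ a vector of admissible integers. Define $\FZ^d_{\sigma,\bm}$ to be the degree $d$ part of the coefficient of $\bp^\sigma$ in
$$\exp\Big(-\sum_{r\ge0}\gamma_r\kappa_r\Big)\prod_{i=1}^nC_{m_i}(\psi_i),\qquad \kappa_0=2g-2+n .$$
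It is a polynomial in the formal variables $\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n$. On $\M_{g,n}$ the $\kappa_r$ stand for the Arbarello--Cornalba classes.

\begin{formula}[\cite{PP}, \cite{PPZ}, \cite{Ja1}]\label{fz}
If $|\sigma|+|\bm|\le N$ and $|\sigma|+|\bm|\equiv N\pmod2$, then
$$\boxed{\ \FZ^d_{\sigma,\bm}=0\quad\mbox{in } R^d(\M_{g,n}).\ }$$
\end{formula}

\noindent\textbf{Remark:} Up to non-zero scalars, these are the restrictions to $\M_{g,n}$ of the classes in \cite[\S2]{Pi1}. The number of pairs $(\sigma,\bm)$ in Formula \ref{fz} is $a_n(N)$.

\subsection{A Cubic Substitution}\label{cubic}

Let $W=q+\cdots$ be the power series that solves $q=W(1-W)^2$. Lagrange inversion gives
\begin{equation}\label{lambert}
[q^i](1-W)^{-s}=\frac{s\,\Gamma(3i+s)}{i!\,\Gamma(2i+s+1)}\qquad(s>0).
\end{equation}
Define non-zero constants $c_j$ by $c_jA_j=[q^j](1-W)^{-1/2}$. For a series $G=\sum G_jz^j$, put
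$$G^\sharp=\sum_j c_jG_jq^j .$$
For $r\ge0$ and a polynomial $P(W)$, let
$$L_r(P)=[W^0]\ W^{-3r-2}\,(1-W^{-1})^{-2r-3/2}\,(P+4WP'),$$
where the middle factor is expanded in powers of $W^{-1}$.

\begin{formula}\label{transform}
For each admissible $m$ there is a polynomial $P_m$ of degree exactly $m$ such that
$$\boxed{\ C_m^\sharp=(1-W)^{-1/2}P_m(W),\qquad L_r(P_m)=0\ \mbox{ for all } r\ge0.\ }$$
\end{formula}

\begin{proof}
Since $W^l(1-W)^{-1/2}=q^l(1-W)^{-2l-1/2}$, equation (\ref{lambert}) gives, for all $j,l\ge0$,
$$[q^j]\,W^l(1-W)^{-1/2}=c_jA_jS_l(j),\qquad S_l(j)=(4l+1)\prod_{i=1}^l\frac{j+1-i}{3j+\frac12-i}.$$
Put $j_i=(2i-1)/6$. The rational function $S_l$ has simple poles at exactly $j_1,\dots,j_l$. So $S_0,\dots,S_m$ form a basis of the rational functions that are bounded at infinity and whose only poles are simple ones among $j_1,\dots,j_m$.

Now let $\rho_m(j)=[z^j]C_m/A_j$. From $A_j/A_{j-1}=12(6j-1)(6j-5)/j$ we find, for all $j\ge0$,
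$$\rho_{3i}(j)=\prod_{h=0}^{i-1}\frac{j-h}{12(6j-6h-1)(6j-6h-5)},\qquad
\rho_{3i+1}(j)=\frac{6j-6i+1}{6j-6i-1}\,\rho_{3i}(j).$$
Thus $\rho_m$ is bounded at infinity. Its poles are simple, and they lie among the $j_i$ with $0<i\le m$ and $i$ \emph{admissible}. For $m>0$ it does have a pole at $j_m$. Therefore $\rho_m=\sum_{l\le m}u_lS_l$ with $u_m\ne0$, and $P_m=\sum u_lW^l$ satisfies the first identity.

For the second identity put $e=3r+2$ and $\nu=2r+\frac32$, so that $j_e=r+\frac12$. At $j=j_e$, the factor of $S_l$ with index $i=e+h$, $h>0$, equals $(\nu+h-1)/h$. So for $l\ge e$,
$$\frac{\operatorname{Res}_{j_e}S_l}{\operatorname{Res}_{j_e}S_e}
=\frac{4l+1}{4e+1}\cdot\frac{\nu(\nu+1)\cdots(\nu+l-e-1)}{(l-e)!}=\frac{L_r(W^l)}{4e+1}.$$
For $l<e$ the two outer terms are both zero. Hence $L_r(P_m)$ is a multiple of $\operatorname{Res}_{j_e}\rho_m$, and this residue vanishes because $e$ is not admissible.
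\end{proof}

\subsection{The Polynomials $y_k$}\label{yk}

Let $\Lambda=\C[Z_1,Z_2,\dots]$, graded by $\deg Z_j=j$, and let $Z=1+\sum Z_jz^j$. We may use
$$T=q\,(Z^\sharp)^4=q+\cdots$$
as a variable in place of $q$. Define $y_k$ by
\begin{equation}\label{defy}
(Z^\sharp)^{-2}=y(T)=1+\sum_{k\ge1}y_kT^k .
\end{equation}
Rescaling $q$ shows that $y_k\in\Lambda_k$.

Let $\cO$ be the ring of formal power series in the $p_m$. The \emph{order} of a series is the least degree of its terms, where $\deg p_m=m$. Let $\cO_N$ be the quotient of $\cO$ by the series of order greater than $N$, and let $\fm$ be its maximal ideal, which is nilpotent. For $F\in\Lambda$, write $\bar F\in\cO$ for the value of $F$ at $Z=\Psi/(1-p_1)$.

Put $P=(1+\sum_{m>0}p_mP_m)/(1-p_1)$. Then $P(0)=1$, and Formula \ref{transform} gives $\bar Z^\sharp=(1-W)^{-1/2}P(W)$. Substituting into (\ref{defy}) we obtain:

\begin{formula}\label{param}
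At $Z=\Psi/(1-p_1)$,
$$\boxed{\ T=W\,P(W)^4,\qquad \bar y(T)=(1-W)\,P(W)^{-2}.\ }$$
\end{formula}

At $\bp=0$ this says $\bar y(T)=1-T$. In particular $\bar y_1$ is a unit, and we can set
$$\bar b_k=\bar y_k/\bar y_1^{\,k}\qquad(k\ge2).$$
These elements satisfy a system of equations. To state it, define power series in variables $b_2,b_3,\dots$ by
\begin{equation}\label{Er}
E_r(b)=[x^{3r+2}]\,H(x)^{-2r-3/2},\qquad H(x)=1+x^{-1}+\sum_{k\ge2}b_kx^{k-1},
\end{equation}
where the power of $H$ is expanded by the binomial series in $H-1$.

\begin{lemma}\label{props}
\begin{enumerate}
\item[(i)] The series $\bar y_k$ has order at least $k-1$.
\item[(ii)] The elements $\bar b_k$ generate the algebra $\cO_N$.
\item[(iii)] $E_r(\bar b)=0$ in $\cO_N$ for all $r\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Call a one-variable power series over $\cO$ \emph{regular} if its $i$-th coefficient has order at least $i$, for every $i$. Since $\deg P_m=m$, the series $P$ and all its integer powers are regular. Write $W=T\,U(T)$. Then $U=P(TU)^{-4}$, and induction on the coefficients shows that $U$ is regular. Now
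$$\bar y=P(TU)^{-2}-T\,U\,P(TU)^{-2}$$
is a regular series minus $T$ times a regular series, which is the claim.

(ii) Modulo $\fm^2$ we have $P=1+\delta$, where $\delta=\sum_{m>0}p_m(P_m-P_m(0))$. Formula \ref{param} becomes
$$\bar y(T)\equiv1-T+(6T-2)\,\delta(T).$$
For admissible $m>0$, the linear part of $\bar b_{m+1}$ is therefore a non-zero multiple of $p_m$ plus a combination of later variables. So the $\bar b_k$ span $\fm/\fm^2$.

(iii) Over $\cO_N$ the series $P$ is a polynomial congruent to $1$ modulo $\fm$, so it is a unit in $\cO_N[W]$. By (i), $\bar y$ is a polynomial too. The substitution $T=WP^4$ defines a continuous homomorphism $\cO_N((T^{-1}))\to\cO_N((W^{-1}))$, and
\begin{equation}\label{change}
[T^0]\,G=[W^0]\ G(WP^4)\,(1+4WP'/P).
\end{equation}
It is enough to check this for $G=T^j$. If $j\ne0$, the series on the right is $W\partial_W(T^j/j)$ and has no constant term. If $j=0$, its constant term is $1$ because $P'/P$ is a polynomial.

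Binomial series converge in these rings at any element that is congruent modulo $\fm$ to $1$ plus negative powers of the variable. By Formula \ref{param} we have $-\bar y/T=(1-W^{-1})P^{-6}$, and so
$$T^{-3r-2}\,(-\bar y/T)^{-2r-3/2}=W^{-3r-2}\,(1-W^{-1})^{-2r-3/2}\,P .$$
By (\ref{change}), the constant term in $T$ of the left side is $L_r(P)$, which is zero by Formula \ref{transform}. Finally, $-\bar y/T=-\bar y_1H(\bar y_1T)$ at $b=\bar b$, so this constant term is a unit times $E_r(\bar b)$.
\end{proof}

\section{Proof of the theorems}

\subsection{The Interpolation Problem}

\subsubsection{The Set-up}\label{setup}

Write $Z=\exp(-\sum_{r\ge1} t_rz^r)$, so that $\Lambda=\C[t_1,t_2,\dots]$. Let $\phi$ be a linear functional on the degree $d$ part of $\C[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]$, extended by zero in the other degrees. Giving $\phi$ is the same as giving the collection of polynomials
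$$F_\bk=\phi\Big(\psi_1^{k_1}\cdots\psi_n^{k_n}\exp\sum_{r\ge1}t_r\kappa_r\Big)\in\Lambda_{d-|\bk|},$$
and this collection is arbitrary. By the definition of the relations,
\begin{equation}\label{pairing}
\sum_\sigma\phi(\FZ^d_{\sigma,\bm})\,\bp^\sigma=(1-p_1)^{-\kappa_0}\sum_\bk\bar F_\bk\prod_{i=1}^n[z^{k_i}]C_{m_i}.
\end{equation}
From now on regard $d$ and $N$ as independent integers. Let
$$V_N=\bigoplus_{|\bm|\le N}\cO_{N-|\bm|},$$
with $\bm$ running over admissible vectors, and put $V_N=0$ for $N<0$. Let $v_\bk\in V_N$ be the vector of constants whose entry at $\bm$ is $\prod_i[z^{k_i}]C_{m_i}$. Consider the map
$$\mathrm{ev}_{d,N}:\ \bigoplus_\bk\Lambda_{d-|\bk|}\longrightarrow V_N,\qquad (F_\bk)\longmapsto\sum_\bk\bar F_\bk\,v_\bk .$$
Suppose that it is surjective. Since $1-p_1$ is a unit, (\ref{pairing}) shows that $\phi$ can take arbitrary values on the polynomials $\FZ^d_{\sigma,\bm}$ with $|\sigma|+|\bm|\le N$. These polynomials are then linearly independent.

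\subsubsection{The Strategy}

Multiplication by $y_k$ raises $d$ by $k$ and raises the order of vanishing by at least $k-1$. For large $k$ the ratio of these is close to $1$, and the line $N=d$ is, up to a constant, the middle degree $2d=g$. We therefore fix $K$ and induct using only the $y_k$ with $k>K$. To start the induction we need to control the quotient by these elements. We will show that its size is bounded independently of $N$.

\subsubsection{The common zeros}

Set $b_k=0$ for $k>K$. Then $E_r$ is a Laurent coefficient of $H^{-2r-3/2}$ on a fixed circle of radius greater than $1$. So all the $E_r$ are holomorphic on one neighborhood of the origin in $\C^{K-1}$.

\begin{lemma}\label{rigid}
The origin is an isolated common zero of $E_0,E_1,E_2,\dots$.
\end{lemma}

\begin{proof}
Let $b$ be a small common zero, and let $D\ge6$ be the degree of the polynomial
$$f(\zeta)=\zeta^6H(\zeta^4)=\zeta^2+\zeta^6+\sum_{k=2}^Kb_k\zeta^{4k+2}.$$
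We must show that $D=6$.

\smallskip\noindent\emph{Step 1: a sum of three roots.}
Put $w=\zeta H(\zeta^4)^{1/6}$, so that $f=w^6$. For $b=0$ this is a coordinate near $\zeta=\infty$. We can therefore fix a large $R$ such that, for all small $b$, there is a holomorphic inverse $\zeta(w)=\sum_{j\in\mathbb Z}\beta_jw^j$ near the circle $|w|=R$, and it maps this circle to a simple closed curve around the unit disc.

Since $\zeta(iw)=i\zeta(w)$, only exponents $j\equiv1\pmod4$ occur. Substituting $x=\zeta^4$ in (\ref{Er}) gives
$$E_r(b)=\frac1{2\pi i}\oint w^{-12r-9}\,d\zeta=(12r+9)\,\beta_{12r+9}.$$
Let $\zeta_a=\zeta(e^{2\pi ia/3}w)$ for $a=1,2,3$. The functions $\pm\zeta_1,\pm\zeta_2,\pm\zeta_3$ are six distinct roots of $f(\zeta)=t$, where $t=w^6$. Consider
$$\Sigma=\zeta_1+\zeta_2+\zeta_3=3\sum_{j\equiv9\ (12)}\beta_jw^j .$$
All the $E_r(b)$ vanish, so only negative exponents occur here. Thus $\Sigma$ continues analytically over the whole region $|t|\ge R^6$. It is an odd function of $w^3=\sqrt t$ there, and it tends to $0$ at infinity.

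Choose a base point $t_0$ with $|t_0|=R^6$ such that the outward ray from $t_0$ contains no critical value of $f$. Let $G$ be the monodromy group of $f$, acting on the $D$ germs of roots at $t_0$.

\smallskip\noindent\emph{Step 2: the loop around $0$.}
The curve in Step 1 bounds a disc, which $f$ maps properly and with degree $6$ onto $|t|<R^6$. The zeros of $f$ in this disc are a double zero at the origin and four simple zeros near the roots of $\zeta^4=-1$. Recall that $f$ is even. A loop that stays in $|t|\le R^6$ and encircles only the critical value $0$ therefore exchanges one pair $\pm\zeta_a$ and fixes the other four of our six roots. After relabeling, we have $\gamma\in G$ with
$$\gamma\zeta_1=-\zeta_1,\qquad\gamma\zeta_2=\zeta_2 .$$

\smallskip\noindent\emph{Step 3: the loop around $\infty$.}
Let $\omega=e^{2\pi i/D}$. Label all the roots as $x_j$, $j\in\mathbb Z/D$, so that $x_j\sim c\,\omega^jt^{1/D}$ along the ray, with $c\ne0$. The loop that follows the ray, turns once around a large circle and comes back stays in $|t|\ge R^6$. Its monodromy $\tau\in G$ satisfies
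$$\tau x_j=x_{j+1},\qquad\tau\Sigma=-\Sigma .$$
Since $\Sigma\to0$, the three roots of unity attached to $\zeta_1,\zeta_2,\zeta_3$ add up to zero, so they form an equilateral triangle. Hence $3$ divides $D$, and $\{\zeta_1,\zeta_2,\zeta_3\}$ is an orbit of $\theta=\tau^{D/3}$.

\smallskip\noindent\emph{Step 4: the span of the roots.}
Let $X$ be the $\Q$-span of the germs $x_j$. It is a quotient of the permutation representation $\Q^D$ of $G$. Identify it with the orthogonal complement of the kernel. Then $X$ has a $G$-invariant inner product, and $x_j$ is the orthogonal projection of the $j$-th basis vector. It follows that
$$\operatorname{tr}(\theta\,|\,X)=\sum_j\langle\theta x_j,x_j\rangle=D\,\langle\zeta_1,\zeta_2\rangle,$$
where the second equality uses invariance under $\tau$. Invariance under $\gamma$ gives $\langle\zeta_1,\zeta_2\rangle=0$.

So $\theta$ is a rational operator with $\theta^3=1$ and trace zero, and therefore $\dim X=3\dim X^\theta$. The fixed space $X^\theta$ is spanned by the sums of the $x_j$ over the orbits of $\theta$. These sums are $\tau^j\Sigma=\pm\Sigma$. Hence $\dim X\le3$.

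On the other hand, the leading coefficient at infinity maps $X$ onto $c\,\Q(\omega)$. Thus $[\Q(\omega):\Q]\le3$, which forces $D\le6$.
\end{proof}

\begin{lemma}\label{base}
Let $J\subset\cO_N$ be the ideal generated by the $\bar y_k$ with $k>K$. There is a constant $d_K\ge0$, independent of $N$, such that $\Lambda_d\to\cO_N/J$ is surjective for all $d\ge d_K$.
\end{lemma}

\begin{proof}
Let $I$ be the ideal generated by the $E_r$ in the ring $\C\{b_2,\dots,b_K\}$ of convergent series. If its zero germ had positive dimension, it would contain an analytic arc through the origin. By the identity theorem every $E_r$ would vanish along one fixed such arc, contrary to Lemma \ref{rigid}. By the analytic Nullstellensatz, $I$ contains all monomials of some degree $h$.

By Lemma \ref{props}(ii) and (iii), $\cO_N/J$ is a quotient of $\C\{b_2,\dots,b_K\}/I$. It is therefore spanned by the products $\bar b_{k_1}\cdots\bar b_{k_l}$ with $l<h$ and $k_i\le K$. Put $d_K=K(h-1)$. For $d\ge d_K$, such a product, multiplied by the unit $\bar y_1^{\,d}$, is the image of
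$$y_1^{\,d-k_1-\dots-k_l}\,y_{k_1}\cdots y_{k_l}\in\Lambda_d. $$
\end{proof}

\subsubsection{The relations}

We prove by induction on $N$ that $\mathrm{ev}_{d,N}$ is surjective whenever
\begin{equation}\label{range}
d\ge d_K+\Big(1+\frac1K\Big)N .
\end{equation}
There is nothing to prove for $N<0$, so let $N\ge0$.

First, the vectors $v_\bk$ with $|\bk|\le N$ generate $V_N$ as an $\cO_N$-module. By Formula \ref{transform}, the coefficient $[W^l]P_m$ is a linear combination of $[z^0]C_m,\dots,[z^l]C_m$, with coefficients that do not depend on $m$. So for each admissible $\mathbf l$ with $|\mathbf l|\le N$, the vector with entries $\prod_i[W^{l_i}]P_{m_i}$ lies in the span of these $v_\bk$. Since $\deg P_m=m$, its entry at $\bm=\mathbf l$ is non-zero, and its entry at $\bm$ vanishes unless $m_i\ge l_i$ for all $i$. These vectors form an invertible triangular matrix, which proves the assertion.

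Next, (\ref{range}) gives $d-|\bk|\ge d_K$ for $|\bk|\le N$. By Lemma \ref{base}, the image of $\mathrm{ev}_{d,N}$ surjects onto $V_N/JV_N$.

It remains to show that the image contains $\bar y_kV_N$ for each $k>K$. By Lemma \ref{props}(i), multiplication by $\bar y_k$ is a well-defined map $V_{N-k+1}\to V_N$ with image $\bar y_kV_N$. Since $k>K$ we have $(1+\frac1K)(k-1)\ge k$, so the pair $(d-k,\,N-k+1)$ also satisfies (\ref{range}). By induction $\mathrm{ev}_{d-k,N-k+1}$ is surjective. The identity
$$\mathrm{ev}_{d,N}\big((y_kF_\bk)\big)=\bar y_k\cdot\mathrm{ev}_{d-k,N-k+1}\big((F_\bk)\big)$$
completes the induction.

Now put $N=3d-g-1$. Condition (\ref{range}) becomes
$$\boxed{\ (2K+3)\,d\le(K+1)(g+1)-K\,d_K,\ }$$
and this follows from the hypothesis of Theorem \ref{main}. By section \ref{setup}, the $a_n(N)$ relations of Formula \ref{fz} are independent. The space $R^d(\M_{g,n})$ is spanned by the $p_n(d)$ monomials in the $\kappa$ and $\psi$ classes, so we obtain (\ref{betti}) and the criterion for equality. This proves Theorem \ref{main}.

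\medskip
\noindent\textbf{Remark:} The proof gives no general bound on $d_K$, but small cases can be read off. For $K=2$ we have $E_0=\frac{15}8b_2^2+O(b_2^3)$, so we may take $d_2=2$. The relations are thus independent whenever $7d\le3g-1$.

\subsection{Past the Middle Degree}

Here $n=0$ and $N=3d-g-1$. A functional $\phi$ is now a single polynomial $F\in\Lambda_d$.

\subsubsection{A syzygy}

Let $c$ be a non-degenerate critical point of a function $f$. Its formal Laplace series $Z_{f,c}\in1+z\,\C[[z]]$ is defined by the Gaussian expansion at $c$:
$$\int e^{(f(c)-f(x))/z}\,dx\sim\sqrt{2\pi z/f''(c)}\ Z_{f,c}(z).$$
Its coefficients are polynomials in $1/f''(c)$ and the derivatives of $f$ at $c$. Take $f_s=\frac14x^4-\frac32x^2+sx$, and for $F\in\Lambda_d$ set
$$\Phi(s)=\sum_{f_s'(c)=0}f_s''(c)^{g-1}\,F(Z_{f_s,c}).$$
This is a rational function of $s$ with finite poles only at $s=\pm2$. It is even, because $f_{-s}(x)=f_s(-x)$. Rescaling $x$ by $s^{1/3}$ shows that $\Phi=O(|s|^{(2g-2-4d)/3})$ at infinity.

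If $2d\ge g+3$, the form $s\,\Phi\,ds$ thus has no residue at infinity. Its residues at $\pm2$ are equal, so
\begin{equation}\label{res}
\operatorname{Res}_{s=2}\ s\,\Phi(s)\,ds=0 .
\end{equation}

We now express this residue through the relations. At $s=2$ two critical points merge at $x=1$, and the third contributes a holomorphic term to $\Phi$. By the normal form for two merging critical points \cite{CFU}, there are local coordinates $\mu(s)$ and $\xi(x,s)$ in which
$$f_s=\tfrac13\xi^3-\mu\xi+(\mbox{a function of }s).$$
Write $dx=h(\xi,\mu)\,d\xi$. Since $f_2=(x-1)^3+\frac14(x-1)^4+\mathrm{const}$, both $h$ and $\partial_\xi h$ are non-zero at the origin.

Inside the integral we may replace $(\xi^2-\mu)G\,d\xi$ by $z\,\partial_\xi G\,d\xi$. Repeated division by $\xi^2-\mu$ then replaces $h$ by
$$\sum_{i\ge0}z^i\big(\alpha_i(\mu)+\beta_i(\mu)\,\xi\big),\qquad\alpha_0(0)\ne0,\quad\beta_0(0)\ne0 .$$
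Put $\mu=\lambda^2$ and $\tilde z=z/(576\lambda^3)$. At the critical point $\xi=\lambda$, the Laplace series of $d\xi$ and $\xi\,d\xi$ are $A(\tilde z)$ and $-\lambda B(\tilde z)$. These are the classical expansions of the Airy function and its derivative. Hence
$$Z_{f_s,c}(z)=\frac{\Psi(\tilde z)}{1-p_1},\qquad f_s''(c)=\frac{2\lambda}{\alpha_0^2\,(1-p_1)^2},$$
evaluated at $p_m=\lambda^m\pi_m(\mu)$, where $\pi_{3i}=576^i\alpha_i/\alpha_0$ and $\pi_{3i+1}=-576^i\beta_i/\alpha_0$.

By (\ref{pairing}), this critical point contributes
$$u(\mu)\sum_\sigma\phi(\FZ^d_\sigma)\ \pi^\sigma(\mu)\ \lambda^{|\sigma|-N-2}$$
to $\Phi$, where $u$ is a unit that does not depend on $F$. Adding the contribution of $\xi=-\lambda$ leaves only the terms with $|\sigma|\equiv N\pmod2$. Of these, only the terms with $|\sigma|\le N$ have a pole.

Thus (\ref{res}) says that a fixed linear combination of the relations in Formula \ref{fz} is killed by every $\phi$, and so is zero. The coefficient of $\sigma=(1^N)$ in this combination is a non-zero multiple of $\pi_1(0)^N\ne0$. This proves Theorem \ref{beyond}(a).

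\subsubsection{The rank}

By (\ref{pairing}), the space of linear dependencies among the relations has dimension at most the codimension of the image of $\Lambda_d$ in $\cO_N$. We bound this codimension.

Let $i_1<i_2<\cdots$ be the positive admissible integers, so that $i_k\ge(3k-1)/2$. With $\rho_m$ as in section \ref{cubic}, the linear part of $\bar Z_j/\bar Z_1^{\,j}$ is a non-zero multiple of
$$\sum_{m>0}p_m\big(\rho_m(j)-j\rho_m(1)+(j-1)\rho_m(0)\big).$$

The $k\times k$ matrix of these coefficients, for $j=2,\dots,k+1$ and $m=i_1,\dots,i_k$, is invertible. Indeed, a vector in its kernel gives a combination of $\rho_{i_1},\dots,\rho_{i_k}$ that agrees with an affine function at the $k+2$ points $j=0,\dots,k+1$. The combination is bounded at infinity and has at most $k$ poles, all simple. So the difference has a numerator of degree at most $k+1$, and it vanishes identically. The combination then has no poles. Each $\rho_m$ has a pole that the earlier ones lack, so the vector is zero.

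Consequently some linear combination $u_k$ of the $\bar Z_j/\bar Z_1^{\,j}$ with $1\le j\le k+1$ is congruent modulo $\fm^2$ to $p_{i_k}$ plus later variables. For $\sigma$ with parts $i_{k_1},\dots,i_{k_l}$, put $u^\sigma=u_{k_1}\cdots u_{k_l}$. Passing to the associated graded ring of $\fm$ shows that the $u^\sigma$ with $|\sigma|\le N$ form a basis of $\cO_N$. The element $\bar Z_1^{\,d}u^\sigma$ comes from $\Lambda_d$ if $\sum(k_a+1)\le d$, and we have
$$\sum_a(k_a+1)\le\frac{2N+4l}3 .$$
So the codimension is at most the number $Y$ of partitions $\sigma$ with $|\sigma|\le N$ and more than $(3d-2N)/4$ parts.

Suppose that $d\le(\frac23-\epsilon)g$. Then $N\le g$ and $3d-2N\ge3\epsilon g$. Hence $Y=0$ unless $N>\frac34\epsilon g$, and we may assume that $N\to\infty$ with $g$. Every partition counted by $Y$ has $l>\frac34\epsilon N$ parts, so $|\sigma|-l/2\le(1-\frac38\epsilon)N$. For every $s>0$ this gives
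$$Y\le e^{s(1-3\epsilon/8)N}\prod_{k\ge1}\big(1-e^{-s(i_k-1/2)}\big)^{-1}.$$
The logarithm of the product is asymptotic to $\pi^2/9s$ as $s\to0$. Optimizing in $s$ we find
$$Y\le\exp\Big(\big(\tfrac{2\pi}3+o(1)\big)\sqrt{(1-3\epsilon/8)N}\Big).$$

For a set of parts of density $\alpha>0$ and greatest common divisor $1$, the logarithm of the number of partitions of $N$ is asymptotic to $\pi\sqrt{2\alpha N/3}$ (\cite{Na}, Chapter 16). Taking $\alpha=\frac23$ gives $\log a_0(N)\sim\frac{2\pi}3\sqrt N$. Therefore $Y=o(a_0(N))$, which proves Theorem \ref{beyond}(b).

\end{document}
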